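\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LA}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Aug}{\mathcal{A}ug}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tb}{tb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
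\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title{Algebraic Sliceness via \texorpdfstring{$A_\infty$}{A-infinity} Sabloff Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a Legendrian knot is algebraically slice as soon as one of its augmentations, over any field, has the linearized contact homology of a disk. In particular, its Alexander polynomial satisfies the Fox-Milnor condition and its signature vanishes. No filling is assumed to exist. We replace the complement of the missing slice disk by a smooth and proper dg category, and we use Sabloff duality at the level of bimodules to grade this category by linking number. Its graded Euler form then contains an Alexander matrix of the knot, and a twisted Mukai pairing supplies a metabolizer for the Blanchfield form.
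\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Chekanov-Eliashberg algebra $\cA(\LA)$ of a Legendrian knot $\LA\subset\R^3$ \cite{Che02}\cite{Eli98} is the main source of obstructions to Lagrangian fillings. An exact filling $L$ of Maslov number zero induces an augmentation $\ep_L$ of $\cA(\LA)$, whose linearized contact homology is given by the \textit{Seidel isomorphism} \cite{Ekh12}\cite{DR16}
\[LCH^{\ep_L}_*(\LA)\simeq H^{1-*}(L)\,.\]
Ekholm, Honda, and K\'alm\'an asked whether every augmentation with the homology of a surface comes from a filling \cite[Question 8.9]{EHK16}. Etg\"u \cite{Etg18} and Gao and Rutherford \cite{GR21} found augmentations that do not. Their examples have positive genus, and the knots in them still bound smooth surfaces of the predicted genus.

This paper is about genus zero. Call an augmentation \textit{disk-like} if its linearized contact homology is one-dimensional. If disk-like augmentations came from fillings, then a rank computation in $\cA(\LA)$ would certify that $\LA$ is slice. This is a lot to ask of an invariant that sees so little of the smooth knot type: there are knots with nontrivial Alexander polynomial and the Chekanov-Eliashberg algebra of the unknot \cite{CNS16}\cite[Appendix A]{EN18}. The standard topological consequences of an augmentation, such as sharpness of the HOMFLY and Kauffman bounds \cite{Rut06}, depend only on its existence. Existence is not enough here, even when $\tb=-1$, as the connected sum of the maximal right-handed trefoil and the maximal figure-eight shows.

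Our main result is that the size of linearized contact homology does control the algebraic concordance class.

\begin{thm}[cf. Theorem \ref{main}]\label{intro main}
If a Legendrian knot has a disk-like augmentation over some field, then it is algebraically slice. In particular, its Alexander polynomial has the form $f(t)f(t^{-1})$ up to a unit, its Arf invariant is zero, and its Levine-Tristram signatures vanish away from the roots of the Alexander polynomial.
\end{thm}

Thus no invariant of the algebraic concordance class can give a negative answer to the question in genus zero. As a special case, we obtain a weak form of unknot detection.

\begin{coro}
If $\cA(\LA)$ is stable tame isomorphic, as a $\Z$-graded dga over some field, to the Chekanov-Eliashberg algebra of the standard unknot, then $\LA$ is algebraically slice.
\end{coro}

The classical proof that slice knots are algebraically slice applies Poincar\'e-Lefschetz duality to the infinite cyclic cover of the disk complement. We have no disk, so each ingredient needs a substitute. The one for Poincar\'e-Lefschetz duality is Sabloff duality \cite{Sab06}\cite{EES09}. Chen \cite{Che24} upgraded it to a quasi-isomorphism of $A_\infty$ bimodules over the positive augmentation category. Ma and Sabloff \cite{MS25} independently obtained a weak relative Calabi-Yau structure, and related structures were constructed in \cite{GH24}\cite{KL24}. We need the analog of Chen's theorem for a larger category $\cG$, which consists of all the sheaves adapted to a fixed grid (Proposition \ref{duality}). It is essential that the duality holds for bimodules, because we feed it into Hochschild cohomology.

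A disk-like augmentation gives an exceptional object of $\cG$. Its orthogonal is our substitute for the disk complement, and a grading is our substitute for the infinite cyclic cover.

\begin{thm}[cf. Theorem \ref{grading thm}]\label{intro grading}
Suppose $\LA$ has a disk-like augmentation. We construct a smooth and proper dg category $\cX$ over $\Q$ with an additional $\Z$-grading, and $m=\dim HH_0(\cX)$ objects of $\cX$, such that the $m\times m$ matrix of graded Euler characteristics between these objects presents the rational Blanchfield form of $\LA$.
\end{thm}

The grading is not visible in the definition of $\cX$. Duality shows that a certain obstruction space is one dimension too small, which forces a derivation to exist, and we then integrate this derivation. The use of degree one Hochschild classes and $\mathbb{G}_m$-actions to refine intersection numbers goes back to Seidel and Solomon \cite{SS12}\cite{Sei12}. Theorem \ref{intro main} follows from Theorem \ref{intro grading} and the nondegeneracy of the Mukai pairing, due to Shklyarov \cite{Shk13} and, in the twisted form we need, to Polishchuk \cite{Pol14}.

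We do not construct a disk, Lagrangian or smooth, so the genus zero question itself is not settled here. We return to it in Section \ref{disks}.

The paper is organized as follows. Section \ref{background} fixes conventions and reduces to rational coefficients. Section \ref{grids} is about the category $\cG$, and only its last subsection involves a knot. Section \ref{complement} proves Theorem \ref{intro grading}. Section \ref{traces} proves Theorem \ref{intro main}, and its first subsection depends only on Section \ref{dg background}.

\section{Background}\label{background}

\subsection{Augmentations}
Let $\LA$ be a Legendrian knot of rotation number zero in the standard contact $\R^3$, and let $\Bbbk$ be a field. An \textit{augmentation} is a map of $\Z$-graded dgas $\ep:\cA(\LA)\to\Bbbk$. We refer to \cite{EN18} for the definitions of $\cA(\LA)$ and $LCH^\ep_*(\LA)$.

\begin{defn}
An augmentation $\ep$ is \textit{disk-like} if $\dim_\Bbbk LCH^\ep_*(\LA)=1$.
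\end{defn}

Augmentations are the objects of the unital $A_\infty$ category $\Aug_+$. The cohomology of $\Hom_+(\ep,\ep)$ is isomorphic to $LCH^\ep_*(\LA)$ after regrading \cite[Corollary 5.6]{NRSSZ}. Hence, if $\ep$ is disk-like, this cohomology is spanned by the unit.

\begin{lemma}\label{rational}
If $\LA$ has a disk-like augmentation over some field, then it has one over $\Q$.
\end{lemma}
\begin{proof}
Both conditions are invariant under Legendrian isotopy, so we can assume the front of $\LA$ is nearly plat. By \cite[Theorem 3.4]{HR15}, the augmentations over any field $\Bbbk$ are covered by the images of regular maps
\[\varphi_\rho:(\Bbbk^\times)^{a(\rho)}\times\Bbbk^{b(\rho)}\to\{\text{augmentations}\}\,,\]
one for each graded normal ruling $\rho$. These maps are constructed by handleslide moves whose formulas do not depend on $\Bbbk$, so they are given by Laurent polynomials with integer coefficients. The linearized differential at $\varphi_\rho(z)$ is therefore an $N\times N$ matrix of integer Laurent polynomials in $z$, where $N$ is the number of Reeb chords. If $\varphi_\rho(z)$ is disk-like for some $\Bbbk$-point $z$, then $N$ is odd and some minor of size $(N-1)/2$ is a nonzero Laurent polynomial. This minor is nonzero at some rational point, and the augmentation at that point is disk-like.
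\end{proof}

From now on, all vector spaces and dg categories are over $\Q$.

\subsection{The Blanchfield Form}\label{Blanchfield background}
Let $R=\Q[t^{\pm1}]$, with the involution $\bar t=t^{-1}$. The \textit{rational Alexander module} of a knot is the first rational homology of the infinite cyclic cover of its complement. It is a torsion $R$-module. Given cycles $x,y$ in the cover with disjoint projections, choose a $2$-chain $z$ with $\del z=px$ for some nonzero $p\in R$. The \textit{Blanchfield form} is
\begin{equation}\label{Bl def}
\Bl(x,y)=\frac1p\sum_{k\in\Z}(z\cdot t^ky)\,t^k\in\Q(t)/R\,.
\end{equation}
A \textit{metabolizer} is a submodule $P$ with $P=P^\perp$.

By Kearton's theorem \cite{Kea75}, a knot is algebraically slice if and only if its integral Blanchfield form has a metabolizer. It is enough to find a rational one. Indeed, the integral Alexander module has no $\Z$-torsion and is killed by the Alexander polynomial $\Delta$. Since $\Delta$ is primitive, $\Delta^{-1}\Z[t^{\pm1}]/\Z[t^{\pm1}]$ injects into $\Q(t)/R$ by Gauss's lemma. So a rational metabolizer intersects the integral module in a metabolizer. Note also that being algebraically slice is unaffected by mirroring or by reversing the orientation.

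\subsection{Dg Categories and Hochschild Complexes}\label{dg background}
A dg category $\cX$ is \textit{proper} if its hom-complexes have finite-dimensional cohomology, and \textit{smooth} if its diagonal bimodule is perfect. These properties and the Hochschild homology $HH_*(\cX)$ are Morita invariant. The components of a semiorthogonal decomposition of a smooth dg category are smooth \cite[Theorem 3.24]{LS14}, and Hochschild homology is additive under such decompositions.

For an $\cX$-bimodule $\cM$, write $(CC^*(\cX,\cM),\del)$ for the Hochschild cochain complex and $HH^*(\cX,\cM)$ for its cohomology. The complex is exact in $\cM$. If $\cX^\dagger(X,Y)=\cX(Y,X)^\dagger$ is the linear dual of the diagonal bimodule, then $CC^*(\cX,\cX^\dagger)$ is the linear dual of the Hochschild chain complex, so
\begin{equation}\label{HH dual}
HH^0(\cX,\cX^\dagger)=HH_0(\cX)^\dagger\,.
\end{equation}
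We write $u^k$ for the length $k$ component of a cochain $u$. Our signs are such that for $u$ of degree zero and a closed morphism $f:X\to Y$, we have
\begin{equation}\label{low length}
(\del u)^0(X)=\pm\,d\,u^0(X)\,,\qquad (\del u)^1(f)=u^0(Y)f-fu^0(X)\pm d\,u^1(f)\,.
\end{equation}

A \textit{weight grading} on $\cX$ is a decomposition of each hom-complex into subcomplexes $\cX(X,Y)_w$, $w\in\Z$, such that weights add under composition. When $\cX$ is proper, set
\[\chi_t(X,Y)=\sum_w\chi\big(\cX(X,Y)_w\big)\,t^w\in R\,.\]

\section{Grid Complexes}\label{grids}

\subsection{The Grid Category and Its Cells}
Fix $n\geq2$. Let $\Gamma$ be the complete bipartite graph whose vertices are $n$ \textit{columns} and $n$ \textit{rows}. Its edge set is $E=\{1,\cdots,n\}^2$. The edge $e=(i,j)$ is oriented from the $i$-th column $\col(e)$ to the $j$-th row $\row(e)$.

\begin{defn}
A \textit{grid complex} is a finite-dimensional graded vector space $X=\bigoplus_{e\in E}X_e$ with a differential of degree $1$, such that
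\begin{enumerate}
\item the differential maps $X_{(i,j)}$ into the sum of the $X_{(i',j')}$ with $i'\leq i$ and $j'\leq j$;
\item for each vertex $v$ of $\Gamma$, the subquotient complex $X_v=\bigoplus_{e\ni v}X_e$ is acyclic.
\end{enumerate}
Grid complexes form a pretriangulated dg category $\cG$, where $\cG(X,Y)$ is the complex of linear maps that raise neither index.
\end{defn}

Similarly, let $\cD$ be the dg category of finite-dimensional acyclic complexes $V=V_1\oplus\cdots\oplus V_n$, where differentials and morphisms do not raise the index. Then $X\mapsto X_v$ is a dg functor $\cG\to\cD$, and $X\mapsto X_e$ is a dg functor from $\cG$ to complexes. By condition (2), the $1$-chain
\[[X]=\sum_{e\in E}\chi(X_e)\,e\]
is a cycle in $\Gamma$.

The subcomplexes $X_{\leq i,\leq j}$ exhibit $X$ as a bounded complex of projective representations of the poset $E$, and condition (2) says that this complex is acyclic at $(i,j)$ whenever $i=n$ or $j=n$. Hence $\cG$ is a dg model for the bounded derived category of representations of the poset $\{1,\cdots,n-1\}^2$. In these terms, $X_{(i,j)}$ is the total complex of the square formed by the values at $\{i-1,i\}\times\{j-1,j\}$, where values outside the poset are zero. In particular, $\cG$ is smooth and proper, it has a full exceptional collection of length $(n-1)^2$, and
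\begin{equation}\label{rank G}
\dim HH_0(\cG)=(n-1)^2=\dim H^1(\Gamma;\Q)\,.
\end{equation}

In the following definition, indices are taken modulo $n$. Let $I_i\in\cD$ be the two-dimensional acyclic complex with one generator of degree $0$ at index $i$ and the other at index $i-1$. The second generator has degree $1$ if $i\geq2$, and degree $-1$ if $i=1$.

\begin{defn}
The \textit{cell} at $e=(i,j)$ is the grid complex $D_e=I_i\otimes I_j$. Its four generators lie on the edges of a $4$-cycle $\square_e\subset\Gamma$, and the edge of $\square_e$ opposite to $e$ is $e^-=(i-1,j-1)$.
\end{defn}

\begin{lemma}\label{cells}\
\begin{enumerate}
\item For any $X\in\cG$, the functors $(\cdot)_e$ and $(\cdot)_{e^-}$ give quasi-isomorphisms
\[\cG(D_e,X)\to X_e\,,\qquad \cG(X,D_e)\to\Hom\big(X_{e^-},(D_e)_{e^-}\big)\,.\]
\item The cells generate $\cG$ as a triangulated category. For any vertex $v$, each of the $n$ cells $D_e$ with $e\ni v$ lies in the triangulated subcategory generated by the other $n-1$.
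\end{enumerate}
\end{lemma}
\begin{proof}
For $V\in\cD$, the maps $\cD(I_i,V)\to V_i$ and $\cD(V,I_i)\to\Hom(V_{i-1},(I_i)_{i-1})$ are surjective. If $i\geq2$, their kernels are cones of identity maps. If $i=1$, their kernels are shifts of $V$ and $V^\dagger$. So both maps are quasi-isomorphisms. Applying this to one index at a time proves (1).

As representations of $\{1,\cdots,n-1\}$, the objects $I_2,\cdots,I_n$ are shifts of the simple representations. The object $I_1$ is the constant representation, which has each simple representation as a composition factor exactly once. Taking tensor products proves (2).
\end{proof}

\begin{defn}
Let $\gamma\subset\Gamma$ be an embedded cycle. A grid complex $X$ is \textit{simple along $\gamma$} if $H^*(X_e)$ is one-dimensional for $e\in\gamma$ and zero for $e\notin\gamma$.
\end{defn}

For example, $D_e$ is simple along $\square_e$. Suppose $X$ is simple along $\gamma$, and $v$ is a vertex of $\gamma$. Canceling the acyclic summands of the $X_e$ shows that $X_v$ is homotopy equivalent in $\cD$ to a two-dimensional acyclic complex. It follows that $[X]$ is a fundamental cycle of $\gamma$, and
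\begin{equation}\label{vertex scalars}
H^*\cD(X_v,X_v)=\Q\cdot\id\,.
\end{equation}

\subsection{Sabloff Duality}
Let $\cG_-(X,Y)\subset\cG(X,Y)$ consist of the maps that strictly lower both indices. Define two more $\cG$-bimodules by
\[\cV(X,Y)=\bigoplus_v\cD(X_v,Y_v)\,,\qquad\cE(X,Y)=\bigoplus_e\Hom(X_e,Y_e)\,.\]
Sorting the components of a map according to which indices they preserve gives an exact sequence of $\cG$-bimodules
\begin{equation}\label{EES}
0\to\cG_-\to\cG\to\cV\xrightarrow{\ \delta\ }\cE\to0\,,
\end{equation}
where $\delta(f)_e=(f_{\row(e)})_e-(f_{\col(e)})_e$. This sequence and the next proposition are the counterparts for $\cG$ of \cite[Theorems 1.1 and 1.2]{Che24}. Sheaf-theoretic statements of this kind are known \cite{GH24}\cite{KL24}, but in our model the proof takes only a few lines.

\begin{prop}\label{duality}
The $\cG$-bimodules $\cG_-$ and $\cG^\dagger[-2]$ are quasi-isomorphic.
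\end{prop}
\begin{proof}
Let $H$ be the complex of all linear maps $Y\to X$. Let $H'$ and $H''$ be the subcomplexes of maps that do not raise the first and the second index, respectively. Each of $H,H',H''$ has a finite filtration with subquotients of the form $\Hom(Y_v,X_{v'})$, so all three are acyclic. The exact sequence
\[0\to\cG(Y,X)\to H'\oplus H''\to H\to H/(H'+H'')\to0\]
therefore gives $H/(H'+H'')\simeq\cG(Y,X)[2]$. The supertrace of the composition pairs $H$ perfectly with the complex of all linear maps $X\to Y$, and the annihilator of $H'+H''$ is $\cG_-(X,Y)$. Hence $\cG_-(X,Y)$ is the linear dual of $H/(H'+H'')$. All of the above are maps of $\cG$-bimodules, the last one by cyclicity of the supertrace.
\end{proof}

\subsection{The Grid Complex of an Augmentation}\label{grid of aug}
Every Legendrian knot $\LA$ is represented by a grid diagram \cite{NT09}. To recover a front, one joins the two marks in each row and in each column by a segment, rotates the picture counterclockwise by $45^\circ$, and turns each corner into a cusp or a smooth point.

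Choose such a diagram and one of its marks $c$. Insert an empty column immediately to the left of $c$ and an empty row immediately below it, and let $n$ be the size of the resulting grid. We place the marks at lattice points, so that they form a subset $M\subset E$. Since $\LA$ is a knot, $M$ is an embedded cycle in $\Gamma$. It passes through every vertex except the two new ones, and $M$ and $\square_c$ have only the edge $c$ in common.

\begin{prop}\label{F exists}
If $\LA$ has a disk-like augmentation over some field, then there is a grid complex $F$ that is simple along $M$ and satisfies $H^*\cG(F,F)=\Q\cdot\id$.
\end{prop}
\begin{proof}
By Lemma \ref{rational}, we can take the augmentation to be rational. By \cite[Section 7]{NRSSZ}, $\Aug_+$ is equivalent to the category of compactly supported sheaves on the front plane with singular support at infinity in $\LA$ and microlocal rank one. So there is such a sheaf whose derived endomorphism algebra is $\Q$.

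Recall the combinatorial description of these sheaves from \cite[Sections 3 and 5]{STZ17}. They are constructible with respect to the front. The generization map from a point of the front to the region below it (for a cusp, the region outside it) is a quasi-isomorphism. The resulting upward map across each arc has a cone of rank one, and the square of upward maps around each crossing has an acyclic total complex.

Transport our sheaf to the rectilinear picture by a homeomorphism of the plane. Then each stalk maps quasi-isomorphically to the stalk immediately to its southwest, so the sheaf is constant on each square $(i,i+1]\times(j,j+1]$. It is therefore the pullback of a complex of representations of the poset $\Z^2$, supported on $\{1,\cdots,n-1\}^2$. This pullback is fully faithful: in each variable, it identifies representations of a linear quiver with representations of a zigzag quiver in which every other arrow is invertible. We obtain $F\in\cG$ with $H^*\cG(F,F)=\Q$.

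The complex $F_e$ is the total complex of the four stalks around the lattice point $e$. If $e$ is not a mark, then either $e$ is a crossing or two parallel sides of this square are quasi-isomorphisms, so $F_e$ is acyclic. If $e$ is a mark, then one side is a quasi-isomorphism and the opposite side crosses an arc, so $F_e$ has rank one.
\end{proof}

\section{The Complement Category and Its Grading}\label{complement}

This section proves Theorem \ref{intro grading}. We keep the notation of Section \ref{grid of aug}, and we fix $F$ as in Proposition \ref{F exists}, shifted so that $H^*(F_c)$ lies in degree zero.

\subsection{The Complement Category}
By Lemma \ref{cells}, there is a closed morphism $D_c\to F$ that is a quasi-isomorphism at $c$. Let
\[Z=\cone(D_c\to F)[-1]\,.\]

\begin{defn}
The \textit{complement category} $\cX$ is the full dg subcategory of $\cG$ whose objects are $Z$ and the cells $D_b$ with $b\notin M$. Set $m=(n-1)^2-1=n^2-2n$.
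\end{defn}

\begin{lemma}\label{X properties}\
\begin{enumerate}
\item Each object $X$ of $\cX$ is simple along an embedded cycle $\gamma_X$, and it satisfies $H^*\cG(X,F)=0$ and $H^*\cG(X,X)=\Q\cdot\id$.
\item Each $H^*\cX(X,Y)$ has dimension at most one. If $f$ is a nonzero class in it, then $f_e:H^*(X_e)\to H^*(Y_e)$ is nonzero for some edge $e$. When $X=D_a$, we can take $e=a$.
\item The category $\cX$ is smooth and proper, and $\dim HH_0(\cX)=m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For cells, (1) follows from Lemma \ref{cells}. The object $Z$ is simple along the cycle obtained from $M$ by replacing $c$ with the other three edges of $\square_c$. This cycle is embedded, because the detour passes through the two vertices missed by $M$. The map $\cG(F,F)\to\cG(D_c,F)$ is a quasi-isomorphism, so $\cG(Z,F)$ is acyclic. Since $c^-\notin M$, the complex $\cG(F,D_c)$ is also acyclic. Hence
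\[\cG(Z,Z)\simeq\cG(Z,D_c)\simeq\cG(D_c,D_c)\simeq\Q\,.\]

If $X$ or $Y$ is a cell, then (2) follows from (1) and Lemma \ref{cells}. Otherwise $X=Y=Z$, and $f$ is a multiple of the identity.

For (3), consider the triangulated subcategory generated by $\cX$ and $F$. It contains $D_c$ and all unmarked cells. If it contains the cell at one of the two marks in a row or column, then it contains the cell at the other, by Lemma \ref{cells}. Going around the knot, we see that it contains every cell, so it is all of $\cG$. By (1), the exceptional object $F$ and the subcategory generated by $\cX$ thus form a semiorthogonal decomposition of $\cG$. Now apply \eqref{rank G} and Section \ref{dg background}.
\end{proof}

\subsection{An Alexander Matrix}
Write $c=(i_0,j_0)$, and define
\[T=M\cup\{(i_0-1,j_0),(i_0,j_0-1)\}\,,\qquad S=E\setminus T\,.\]
The subgraph $T$ is the cycle $M$ with two pendant edges attached, and it contains every vertex of $\Gamma$. So $|T|=2n$ and $|S|=m$.

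We embed $\Gamma$ in $S^3=S^1*S^1$. Place the columns at equally spaced points $u_1,\cdots,u_n$ of the first circle and the rows at equally spaced points $v_1,\cdots,v_n$ of the second, and let the edge $(i,j)$ be the segment $u_i*v_j$. Let $r_s$ be the rotation of $S^3$ that turns both circles backward by the angle $2\pi s/n$. The graphs $r_s\Gamma$ for $0\leq s<1$ are pairwise disjoint. The knot
\[\kappa=r_{1/2}M\]
is the arc presentation associated to our grid diagram, in the form used in \cite{DP17}. Up to mirroring, it has the smooth type of $\LA$. Orient $\kappa$ by $[F]$, and let $\lambda\in H^1(\Gamma;\Z)$ be the linking number with $\kappa$.

For $e=(i,j)$, the cycle $\square_e$ lies on the tetrahedron $[u_{i-1},u_i]*[v_{j-1},v_j]$. In the barycentric coordinates $(x_0,x_1,y_0,y_1)$ of this tetrahedron, it bounds the disk
\[d_e=\{x_0x_1=y_0y_1\}\,,\]
which we orient so that $\del d_e=[D_e]$. For $0<s<1$, the disk $d_e$ meets $r_s\Gamma$ in exactly one point, which is a transverse intersection with the edge $r_se$. By rotational symmetry, the sign $\varsigma$ of this intersection does not depend on $e$.

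\begin{lemma}\label{spine}\
\begin{enumerate}
\item The inclusion of $W=\Gamma\cup\bigcup_{b\in S}d_b$ into $S^3\setminus\kappa$ is a homotopy equivalence. In particular, a class in $H^1(\Gamma;\Q)$ that vanishes on $[D_b]$ for all $b\in S$ is a multiple of $\lambda$.
\item We have $\lambda([F])=\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The disks $d_e$, $e\in E$, cut $S^3$ into $2n$ open balls, one around each of the open arcs $(u_{i-1},u_i)$ and $(v_{j-1},v_j)$. The dual graph of this cell decomposition is $r_{1/2}\Gamma$. Since $T$ contains every vertex, the complement of $r_{1/2}T$ deformation retracts onto $W$. Deleting the two pendant edges from $r_{1/2}T$ does not change the homotopy type of its complement. This proves (1).

For any $e\in E$, intersecting $d_e$ with $\kappa$ gives $\lambda([D_e])=\varsigma\chi(F_e)=\varsigma\chi(\cG(D_e,F))$. Since the cells generate $\cG$, we get $\lambda([X])=\varsigma\chi(\cG(X,F))$ for every $X\in\cG$. Taking $X=F$ proves (2).
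\end{proof}

Fix an integral cochain $(\lambda_e)_{e\in E}$ representing $\lambda$. The infinite cyclic cover $\widetilde\Gamma$ has vertices $(v,k)$ and edges $(e,k)$ for $k\in\Z$, where $(e,k)$ runs from $(\col(e),k)$ to $(\row(e),k+\lambda_e)$. The deck transformation $t$ increases $k$ by one, so the $1$-chains form a free $R$-module on the edges $(e,0)$. For $b\in S$, let $\tilde d_b$ be the lift of $d_b$ whose boundary contains $(b,0)$.

\begin{defn}\label{C def}
For $a,b\in S$, let $C_{ab}\in R$ be the coefficient of $(a,0)$ in $\del\tilde d_b$.
\end{defn}

For a matrix or vector $B$ over $R$, write $B^*$ for its conjugate transpose.

\begin{prop}\label{Alexander matrix}
The rational Alexander module of $\kappa$ is $R^S/CR^S$. In particular, $\det C\neq0$. The Blanchfield form is
\[\Bl(x,y)=\varsigma\,y^*C^{-1}x\,.\]
\end{prop}
\begin{proof}
By Lemma \ref{spine}(2), the preimage of $T$ is a spanning tree of $\widetilde\Gamma$. So taking the coefficients of the edges in $S$ gives an isomorphism $H_1(\widetilde\Gamma;\Q)\to R^S$. The first statement now follows from Lemma \ref{spine}(1).

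Let $x,y\in R^S$ be cycles in $\widetilde\Gamma$. Put $p=\det C$ and $z=pC^{-1}x\in R^S$, so that the $2$-chain $\sum_bz_b\tilde d_b$ has boundary $px$. Push $y$ off $\widetilde\Gamma$ by lifting the isotopy $r_s|_\Gamma$, $0\leq s\leq1/4$, which avoids $\kappa$. After this, $t^l\tilde d_b$ meets only the image of the edge $(b,l)$, and it does so once with sign $\varsigma$. The sum in \eqref{Bl def} is therefore $\varsigma\sum_bz_b\bar y_b$.
\end{proof}

\subsection{A Derivation from Duality}
The next proposition is the key step. It shows that the linking number, which is a class on the boundary graph $\Gamma$, extends to a derivation of $\cX$.

\begin{prop}\label{derivation}
There is a cocycle $\theta\in CC^1(\cX,\cX)$ with $\theta^0=0$, such that $\theta^1$ acts on each nonzero space $H^*\cX(X,Y)$ by an integer $w(X,Y)$, and
\[C_{ab}=\chi\big(\cX(D_a,D_b)\big)\,t^{w(D_a,D_b)}\]
for all $a,b\in S$. (The right-hand side is zero if $\cX(D_a,D_b)$ is acyclic.)
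\end{prop}
\begin{proof}
Restrict the bimodules in \eqref{EES} to $\cX$, and let $\cB=\ker\delta$. We have two short exact sequences
\[0\to\cG_-\to\cX\to\cB\to0\,,\qquad0\to\cB\to\cV\to\cE\to0\,.\]
A $1$-cochain $\xi\in\Q^E$ on $\Gamma$ defines a cocycle $\xi\cdot\id\in CC^0(\cX,\cE)$ of length zero, whose value on $X$ is $(\xi_e\id_{X_e})_e$. In the same way, a $0$-cochain $\eta$ on $\Gamma$ defines a cocycle $\eta\cdot\id\in CC^0(\cX,\cV)$, and $\delta(\eta\cdot\id)=(d\eta)\cdot\id$. So the two connecting homomorphisms give a linear map
\[H^1(\Gamma;\Q)\to HH^1(\cX,\cB)\to HH^2(\cX,\cG_-)\,.\]
By Proposition \ref{duality} and \eqref{HH dual}, the target is $HH_0(\cX)^\dagger$, which has dimension $m$. The source has dimension $m+1$. Hence some $\xi$ with nonzero cohomology class lies in the kernel. By the definition of the connecting homomorphisms, there are cochains $\theta\in CC^1(\cX,\cX)$ and $h=(h_v)_v\in CC^0(\cX,\cV)$ satisfying
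\begin{equation}\label{triple}
\del\theta=0\,,\qquad\theta_v=\del h_v\ \text{ for each vertex }v\,,\qquad\delta h=\xi\cdot\id\,.
\end{equation}
Here $\theta_v$ is the image of $\theta$ under the functor $(\cdot)_v$. These equations are preserved by the following changes:
\begin{enumerate}
\item[(i)] multiplying $(\theta,h,\xi)$ by a nonzero scalar;
\item[(ii)] adding $(0,\eta\cdot\id,d\eta)$, for a $0$-cochain $\eta$ on $\Gamma$;
\item[(iii)] adding $(\del u,(u_v)_v,0)$, for $u\in CC^0(\cX,\cX)$.
\end{enumerate}

Each $\theta^0(X)$ is a closed endomorphism of degree one, so it is exact by Lemma \ref{X properties}(1). Using (iii), we can assume $\theta^0=0$. Then $\theta^1$ is a chain map, and each $h_v^0(X)$ is closed by \eqref{low length}. If $v$ is a vertex of $\gamma_X$, then by \eqref{vertex scalars} the class of $h^0_v(X)$ is a scalar $w_v(X)\in\Q$. The last equation in \eqref{triple} gives
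\begin{equation}\label{levels}
w_{\row(e)}(X)-w_{\col(e)}(X)=\xi_e\qquad\text{for each edge }e\in\gamma_X\,.
\end{equation}
Thus $\xi$ is exact on $\gamma_X$. Taking $X=D_b$ for $b\in S$, we conclude from Lemma \ref{spine}(1) that the class of $\xi$ is a nonzero multiple of $\lambda$. Using (i) and (ii), we can assume $\xi_e=\lambda_e$ for all $e$.

Next apply (iii) to a cochain $u$ of length zero whose value on each object is a multiple of the identity. This keeps $\theta^0=0$, and for each $X$ it adds an arbitrary constant to all the $w_v(X)$. So we can arrange that $w_{\col(b)}(D_b)=0$ for each $b\notin M$, and that $w_v(Z)=0$ for one vertex $v$ of $\gamma_Z$. Since each $\gamma_X$ is connected, \eqref{levels} now shows that every $w_v(X)$ is an integer.

Let $f\in H^*\cX(X,Y)$ be nonzero. By Lemma \ref{X properties}(2), we have $\theta^1(f)=w(X,Y)f$ for some scalar $w(X,Y)$, and $f_e\neq0$ for some edge $e$, which must lie on both $\gamma_X$ and $\gamma_Y$. Let $v=\col(e)$. Evaluate $\theta_v=\del h_v$ on $f$ using \eqref{low length}, and pass to cohomology at $e$. This gives
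\[w(X,Y)=w_v(Y)-w_v(X)\in\Z\,.\]

Finally, let $a,b\in S$. If $a\notin\square_b$, then $C_{ab}=0$ and $\cX(D_a,D_b)$ is acyclic. If $a\in\square_b$, we can take $e=a$ above and get $w(D_a,D_b)=w_{\col(a)}(D_b)$. By \eqref{levels} and our normalization, the vertices of $\del\tilde d_b$ are the pairs $(v,w_v(D_b))$. So the edge of $\del\tilde d_b$ over $a$ is $(a,w(D_a,D_b))$. Its coefficient is $\chi((D_b)_a)$, which equals $\chi(\cX(D_a,D_b))$ by Lemma \ref{cells}.
\end{proof}

\subsection{From the Derivation to a Grading}
The following lemma is a version of the Poincar\'e-Dulac normal form.

\begin{lemma}\label{integration}
Let $\cX$ be any proper dg category with finitely many objects, and let $\theta\in CC^1(\cX,\cX)$ be a cocycle with $\theta^0=0$. Suppose $\theta^1$ acts diagonalizably on $H^*\cX$ with integer eigenvalues. Then $\cX$ is quasi-isomorphic to a dg category with a weight grading, in such a way that the weight spaces in cohomology are the eigenspaces of $\theta^1$.
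\end{lemma}
\begin{proof}
Choose a minimal $A_\infty$ model $H$ of $\cX$, with $A_\infty$ quasi-isomorphisms $\iota:H\to\cX$ and $p:\cX\to H$ satisfying $p\iota=\id$. View $\iota$ and $p$ as maps of reduced bar cocategories. Since $\theta^0=0$, we can view $\theta$ as a coderivation of degree zero that commutes with the bar differential. Then $\Theta=p\theta\iota$ is a coderivation of
\[\overline BH=\bigoplus_{k\geq1}H[1]^{\otimes k}\]
that commutes with the bar differential $b$, and its linear part is the action of $\theta^1$ on cohomology. Give $H$ the weights determined by this action, and give a word in $\overline BH$ the sum of the weights of its letters.

For each $k$, the words of length at most $k$ span a finite-dimensional space preserved by $\Theta$. On the associated graded, $\Theta$ multiplies each word by its weight. So $\overline BH$ is the direct sum of the generalized eigenspaces $B_w$ of $\Theta$, where $w\in\Z$. The differential $b$ preserves each $B_w$. Since $\Theta$ is a coderivation, the comultiplication maps $B_w$ into $\bigoplus_{w'}B_{w'}\otimes B_{w-w'}$.

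Define $\pi:\overline BH\to H[1]$ on $B_w$ as the projection to words of length one and weight $w$. It restricts to the identity on $H[1]$, so it cogenerates a cocategory automorphism
\[\Phi=\sum_{k\geq1}\pi^{\otimes k}\circ\Delta^{(k)}\]
of $\overline BH$, where $\Delta^{(k)}$ is the comultiplication into $k$ factors. By the previous paragraph, $\Phi$ maps $B_w$ into the span of the words of weight $w$. Being bijective, it maps $B_w$ onto this span. Therefore $\Phi b\Phi^{-1}$ is an isomorphic $A_\infty$ structure on $H$ whose operations all preserve weights. The Yoneda embedding, carried out in weight-graded complexes, replaces it by a quasi-isomorphic dg category with a weight grading.
\end{proof}

Combining Lemma \ref{X properties}(3), Proposition \ref{derivation}, and Lemma \ref{integration}, we get:

\begin{thm}\label{grading thm}
The complement category $\cX$ is smooth and proper, with $\dim HH_0(\cX)=|S|$. After passing to a quasi-isomorphic dg category, it admits a weight grading such that
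\[\chi_t(D_a,D_b)=C_{ab}\]
for all $a,b\in S$, where $C$ is the Alexander matrix of Definition \ref{C def}.
\end{thm}

\section{Twisted Traces and Algebraic Sliceness}\label{traces}

\subsection{The Twisted Mukai Pairing}
A sesquilinear form on a free $R$-module, conjugate-linear in the first variable, is \textit{unimodular} if its matrix is invertible over $R$. We do not require it to be Hermitian. The next proposition is proved by the arguments of \cite{Shk13}\cite{Pol14}. We spell them out because we need to work over $R$ rather than over a field.

\begin{prop}\label{Mukai}
Let $\cX$ be any smooth and proper dg category with finitely many objects and a weight grading. There is a free $R$-module $N$ of rank at most $\dim HH_0(\cX)$, a unimodular form $\langle\cdot,\cdot\rangle$ on $N$, and an element $\nu_X\in N$ for each object $X$, such that
\[\langle\nu_X,\nu_Y\rangle=\chi_t(X,Y)\,.\]
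\end{prop}
\begin{proof}
For a weight-graded dg algebra $A$, let $\sigma$ be the automorphism of $A\otimes R$ given by $\sigma(a)=t^{\wt(a)}a$. Let $\mathrm{Tr}(A)$ be the Hochschild chain complex of $A\otimes R$ over $R$, with coefficients in the diagonal bimodule twisted by $\sigma$. Explicitly, the face of $a_0\otimes\cdots\otimes a_k$ that moves $a_k$ to the front is multiplied by $t^{\wt(a_k)}$. This complex is the trace of the endofunctor given by $\sigma$ on the derived category of $A\otimes R$.

A weight-graded $(A,A')$-bimodule that is perfect over $A'$ gives a functor which preserves perfect modules. The operator $t^{\wt}$ on the bimodule makes this functor commute with the twists, compatibly with tensor products of bimodules. Traces are functorial and symmetric monoidal with respect to such data \cite{BN13}\cite{HSS17}. So $\mathrm{Tr}$ is a symmetric monoidal functor from weight-graded dg algebras, with these bimodules as morphisms, to the derived category of $R$. We have $\mathrm{Tr}(\Q)=R$, and a weight-graded complex, viewed as an endomorphism of $\Q$, acts on $R$ by the supertrace of $t^{\wt}$. (With the opposite convention for the direction of the twist, $t$ is replaced by $t^{-1}$ here. In that case, conjugate the module and the form constructed below.)

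Now let $A$ be the direct sum of the hom-complexes of $\cX$. The diagonal bimodule defines a morphism $A^{\mathrm{op}}\otimes A\to\Q$ because $A$ is proper, and a morphism $\Q\to A\otimes A^{\mathrm{op}}$ because $A$ is smooth. These satisfy the zigzag identities as weight-graded bimodules. Applying $\mathrm{Tr}$, we find that $\mathrm{Tr}(A)$ is a perfect complex with dual $\mathrm{Tr}(A^{\mathrm{op}})$. Let $N$ and $N'$ be the quotients of $H_0\mathrm{Tr}(A)$ and $H_0\mathrm{Tr}(A^{\mathrm{op}})$ by their torsion submodules. Since $R$ is a principal ideal domain, these are free of finite rank, and the induced bilinear pairing $N'\otimes_RN\to R$ is perfect. Setting $t=1$ in $\mathrm{Tr}(A)$ gives the usual Hochschild complex of $A$, so the rank of $N$ is at most $\dim HH_0(\cX)$.

Each object $X$ gives morphisms $\Q\to A$ and $\Q\to A^{\mathrm{op}}$, and hence classes $\nu_X\in N$ and $\nu'_X\in N'$. Both are represented by the idempotent $\id_X$. The composite $\Q\to A^{\mathrm{op}}\otimes A\to\Q$ determined by $X$ and $Y$ is the complex $\cX(X,Y)$. So $\nu'_X$ and $\nu_Y$ pair to $\chi_t(X,Y)$.

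It remains to identify $N'$ with the conjugate of $N$. Consider the conjugate-linear map
\[a_0\otimes a_1\otimes\cdots\otimes a_k\mapsto\pm\,t^{-\wt(a_1)-\cdots-\wt(a_k)}\,a_0\otimes a_k\otimes\cdots\otimes a_1\,,\]
with the usual signs for reversing a Hochschild chain. Reversal exchanges the first and last faces, and the power of $t$ moves the twist from one to the other. So this map is an isomorphism $\mathrm{Tr}(A)\to\mathrm{Tr}(A^{\mathrm{op}})$ of complexes, and it sends $\nu_X$ to $\nu'_X$.
\end{proof}

\subsection{A Metabolizer}
We can now prove Theorem \ref{intro main}.

\begin{thm}\label{main}
Let $\LA$ be a Legendrian knot with a disk-like augmentation over some field. Then the Blanchfield form of $\LA$ has a metabolizer, so $\LA$ is algebraically slice.
\end{thm}
\begin{proof}
Apply Proposition \ref{Mukai} to the weight-graded category of Theorem \ref{grading thm}. Choose a basis of $N$. Let $U$ be the matrix of the unimodular form, and let $B$ be the matrix whose columns are the classes $\nu_{D_b}$ for $b\in S$. Then
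\[C=B^*UB\,.\]
The matrix $C$ has size $m$ and nonzero determinant by Proposition \ref{Alexander matrix}, while $N$ has rank at most $m$. Hence $B$ is square and $\det B\neq0$.

We claim that
\[P=B^*R^m/CR^m\]
is a metabolizer of the rational Alexander module $R^m/CR^m$ of $\kappa$. For $u,y\in R^m$, we have
\[\Bl(B^*u,y)=\varsigma\,y^*C^{-1}B^*u=\varsigma\,y^*B^{-1}U^{-1}u\,.\]
Since $U$ is invertible over $R$, this lies in $R$ for all $u$ if and only if $y^*B^{-1}$ has entries in $R$, that is, if and only if $y\in B^*R^m$. So $P^\perp=P$. By Section \ref{Blanchfield background}, the knot $\kappa$ is algebraically slice, and so is $\LA$.
\end{proof}

\begin{rmk}
The proof identifies the Fox-Milnor factor: up to a unit of $R$, it is $\det B$. This determinant measures the failure of the cells $D_b$, $b\in S$, to span the free part of the twisted Hochschild homology of $\cX$.
\end{rmk}

\subsection{Lagrangian Disks}\label{disks}
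Theorem \ref{main} is evidence for a positive answer to \cite[Question 8.9]{EHK16} in genus zero.

\begin{conj}
A Legendrian knot with a disk-like augmentation bounds an embedded Lagrangian disk.
\end{conj}

We have not proved this, nor the weaker statement that such a knot is topologically slice. The category $\cX$ and its grading reproduce the homological behavior of a disk complement and of its infinite cyclic cover, but we do not know how to realize them by a four-manifold.

It is also natural to ask whether an augmentation with the homology of a genus $g$ surface bounds the Levine-Tristram signatures by $2g$. Our argument does not apply when $g>0$. In that case $F$ is no longer exceptional, so we lose the semiorthogonal decomposition behind Lemma \ref{X properties}(3), on which both Proposition \ref{derivation} and the use of Proposition \ref{Mukai} depend.

\end{document}
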